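\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\bu}{{\bf u}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bX}{{\bf X}}
\newcommand{\br}{\boldsymbol{\rho}}
\newcommand{\cF}{{\cal F}}
\begin{document}
\title{The shape of triangles in kinematic simulation\\ at infinite Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the size and shape statistics of small clusters of fluid particles in two-dimensional Gaussian Kinematic Simulation (KS), in the limit of an infinite inertial range. The energy spectrum is $k^{-p}$ with $3/2<p<2$, there is no mean flow, and the unsteadiness parameter is arbitrary. We prove that a cluster keeps its coordinates across the local streamline and is sheared along it by an explicit Gaussian process. For an initial size $r$ in the inertial range this process is a fractional Brownian motion.

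For $p=5/3$ the law holds at times between $r^{1/3}$ and $r^{1/7}$, in large-scale units. The radius of gyration is then of order $r^{5/6}t^{1/2}$, and triangles become collinear, with aspect ratio of order $r^{1/6}t^{-1/2}$. The density of the remaining shape angle is given in closed form and has a cusp of exponent $1/5$. We also find the law of the drift across streamlines, which shows that the exponent $1/7$ is sharp. The memory of the initial size and the lack of self-similarity seen numerically by Khan, Pumir and Vassilicos therefore survive at infinite Reynolds number.
\end{abstract}

\section{Introduction}

The $n$-point correlations of a passive scalar are governed by the joint motion of $n$ fluid particles. Two particles define a length, which according to Richardson \cite{Ri} grows like $t^{3/2}$ and forgets its initial value. Three particles also define a shape. A phenomenological model predicts that, in the inertial range, this shape reaches a non trivial distribution independent of time \cite{PSC}.

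Khan, Pumir and Vassilicos \cite{KPV} tested these predictions in two dimensions using Kinematic Simulation (KS), a superposition of unsteady random Fourier modes \cite{Kr,FHMP}. With scale ratios $L/\eta$ up to $17{,}000$ they found elongated triangles, a shape distribution that kept drifting, and a radius of gyration that depended on the initial size. They left open whether these are transients of a finite inertial range or persist at asymptotically high Reynolds number.

In this paper we take the limit analytically, for the Gaussian version of the model. The effects persist, and we obtain the limiting joint law of the particle positions. For the Kolmogorov spectrum, a triangle of initial size $r$ remembers this size for about $(L/r)^{11/21}$ of its own turnover times, and during that period it collapses onto a line. No closure or Markov approximation is used, and the ratio $r/\eta$ may be fixed, as in \cite{KPV}, or arbitrarily large.

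Section 2 recalls the shape variables and the earlier theory. Section 3 defines the flow. Section 4 gives the limit law and the resulting shape statistics. Section 5 treats the effect of unsteadiness, which ends the memory regime, and Section 6 concludes. The three theorems are proved in the Appendix.

\section{Previous results on shape dynamics}

\subsection{Kinematics}

We use the variables of \cite{PSC,CP,KPV}. For three points $\bX_i$ let
\[
\br_1=\frac{\bX_2-\bX_1}{\sqrt2},\qquad
\br_2=\frac{2\bX_3-\bX_2-\bX_1}{\sqrt6},\qquad R^2=\rho_1^2+\rho_2^2 .
\]
With the vertices labelled so that $12$ is the shortest side, the shape is described by
\[
w=\frac{2|\br_1\times\br_2|}{R^2}\in[0,1],\qquad
\chi=\frac12\left|\arctan\frac{2\br_1\cdot\br_2}{\rho_1^2-\rho_2^2}\right|\in[0,\pi/6].
\]
Collinear points have $w=0$. A small $\chi$ means that two particles are much closer to each other than to the third.

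\subsection{Stochastic models and sweeping}

The model of \cite{PSC} balances a coherent strain against incoherent noise; a model of this kind is solved exactly in \cite{PW}. It gives a uniform distribution of $\chi$, whereas experiment and KS show a peak near $\chi=0$ \cite{CP,KPV}.

Later theory concerns pairs. In KS the large eddies carry particles across the small eddies without carrying the small eddies themselves \cite{Ch,TD}. Thomson and Devenish \cite{TD} estimated the resulting pair diffusivity as $R^{5/3}/U$, where $U$ is the sweeping speed. This gives $R^2\sim t^6$ for typical pairs. Eyink and Benveniste \cite{EB} recovered this picture from a Markov approximation, including a diffusive stage $R^2\propto t$ before the $t^6$ law. Numerical evidence has been disputed \cite{Os,NN}. Richardson's law has recently been obtained for different models, in which the small eddies do ride on the large ones \cite{FM,Ji}.

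Two rigorous results are closest to ours. Kesten and Papanicolaou \cite{KP} proved the diffusion approximation for a weak, smooth, steady perturbation of a uniform flow. For a planar flow with stationary stream function their diffusivity vanishes across the mean flow. Colombo, Hess-Childs and Rowan \cite{CHR} treated steady multiscale fields of H\"older exponent $h$. Away from stagnation points they proved uniqueness of trajectories for $h>1/2$. For $h<1/2$ they bounded the separation of trajectories from one point by $t^{(1-h)/(1-2h)-\varepsilon}$, which is about $t^2$ at $h=1/3$. Like them, we use independent scales and the nonlinear Young integral of \cite{CG}. The additional ingredient here is an anisotropic Hamiltonian form of the unsteady planar problem. It gives limit laws at $h=1/3$.

\section{Kinematic simulations}

The velocity is $\bu=(\partial_2\psi,-\partial_1\psi)$, where $\psi$ is the centred Gaussian field with
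\begin{equation}\label{cov}
\langle\psi(\bx,t)\psi(0,0)\rangle=\int_{\mathbb R^2}\frac{E(k)}{\pi k^3}\cos(\bk\cdot\bx)\cos(\omega(k)t)\,d^2k,
\end{equation}
\[
E(k)=k^{-p}f_0(k)f(\eta k),\qquad \omega(k)=\lambda k^{(3-p)/2}.
\]
Units are chosen so that $L=1$ and the spectrum has unit prefactor. The cutoffs are smooth with values in $[0,1]$: $f_0$ vanishes for $k\le1$ and equals $1$ for $k\ge2$, while $f$ equals $1$ on $[0,1]$ and vanishes beyond $2$. Apart from the smoothing of the cutoffs, this is the many-mode limit of the flow in \cite{KPV}. Throughout, $\lambda\ge0$ and $3/2<p<2$ are fixed, $0<\eta\le1/8$, and
\[
h=\frac{p-1}2,\qquad H=\frac p2,\qquad \nu=\frac{2p-1}{2-p}=\frac{1+4h}{1-2h}.
\]
For $p=5/3$ these are $1/3$, $5/6$ and $7$.

Finitely many particles obey $\dot\bX_i=\bu(\bX_i,t)$ and start at $r{\bf d}_i$, with fixed vectors ${\bf d}_i$ and ${\bf d}_1=0$. Let $\bU=\bu(0,0)$, an isotropic Gaussian vector. We write $(d_i^\parallel,d_i^\perp)$ for the components of ${\bf d}_i$ along and across $\bU$. We write $(x_i,y_i)$ for those of $\bX_i(t)-\bX_1(t)$ along and across the current velocity $\bu(\bX_1(t),t)$.

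\section{KS in the large Reynolds number limit}

For $\varrho\ge0$ let $B$ be the centred Gaussian process on the line with $B(0)=0$ and
\begin{equation}\label{V}
\langle(B(d+d')-B(d'))^2\rangle=V(d)=8\int_0^\infty k^{-p-1}f(\varrho k)(1-\cos kd)\,dk .
\end{equation}
When $\varrho=0$ it is a fractional Brownian motion of Hurst index $p/2$, with
\[
V(d)=\frac{4\pi\,|d|^p}{\Gamma(p+1)\sin(\pi p/2)} .
\]

\begin{theorem}\label{T1}
Let $t=\tau r^\gamma$ with $\tau>0$ and $1/\nu<\gamma\le2-p$. Let $r\to0$ with $\eta/r\to\varrho\in[0,\infty)$, and put $\Sigma=(t\,r^{p-2}/|\bU|)^{1/2}$. Then, jointly in $i$ and with $\bU$,
\[
\frac{y_i}r-d_i^\perp\to0\ \hbox{ in probability},\qquad
\frac{x_i-rd_i^\parallel}{r\Sigma}\to B(d_i^\perp)\ \hbox{ in law},
\]
where $B$ is independent of $\bU$.
\end{theorem}

The case $\varrho=0$ includes letting $\eta\to0$ first. The case $\varrho>0$ is the setting of \cite{KPV}. The limit does not depend on $\lambda$.

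Now start from an equilateral triangle of side $r$. Its transverse coordinates are $d^\perp=(0,\sin\phi,\sin(\phi+\pi/3))$, with $\phi$ uniform on the circle. Put $B_i=B(d_i^\perp)$, $V_{ij}=V(d_i^\perp-d_j^\perp)$ and
\[
\boldsymbol\xi=\Big(\frac{B_2-B_1}{\sqrt2},\ \frac{2B_3-B_2-B_1}{\sqrt6}\Big).
\]
Given $\phi$, this vector is Gaussian with covariance
\[
C_{11}=\frac{V_{12}}2,\qquad C_{12}=\frac{V_{13}-V_{23}}{\sqrt{12}},\qquad C_{22}=\frac{2V_{13}+2V_{23}-V_{12}}6 .
\]

\begin{corollary}
If $1/\nu<\gamma<2-p$, then $\Sigma\to\infty$ in probability and, in law,
\[
\frac R{r\Sigma}\to|\boldsymbol\xi|,\qquad
\Sigma\,w\to\frac{\sqrt2\,|\xi_1\cos\phi-\xi_2\sin\phi|}{|\boldsymbol\xi|^2}.
\]
In particular $\langle w\rangle\to0$. The angle $\chi$ has the limiting density
\begin{equation}\label{Pchi}
P(\chi)=\frac3{\pi\cos^2\chi}\int_0^{2\pi}\frac{d\phi}{2\pi}\sum_\pm\frac{\sigma}{\sigma^2+(\tan\chi\pm m)^2},
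\qquad m=\frac{C_{12}}{C_{22}},\quad \sigma=\frac{\sqrt{\det C}}{C_{22}} .
\end{equation}
As $\chi\to0$, one has $P(0)-P(\chi)\sim c\,\chi^{(2-p)/p}$ with $c>0$ if $\varrho=0$. If $\varrho>0$, then $P(\chi)$ diverges like $\log(1/\chi)$.
\end{corollary}

\begin{proof}
By Theorem \ref{T1}, the longitudinal components of $(\br_1,\br_2)$ are asymptotically $r\Sigma\boldsymbol\xi$, and the transverse ones are $r(\sin\phi,\cos\phi)/\sqrt2$. This gives the limits of $R$ and $w$. In the limit, $12$ is the shortest side exactly when $|\xi_1/\xi_2|<\tan(\pi/6)$, and then $\tan\chi=|\xi_1/\xi_2|$. Given $\phi$, the ratio $\xi_1/\xi_2$ is Cauchy with centre $m$ and width $\sigma$. The three sides contribute equally, which proves (\ref{Pchi}).

Write $Q(x)$ for the sum in (\ref{Pchi}), with $x=\tan\chi$. The width $\sigma$ vanishes only when two of the $d_i^\perp$ coincide. If the pair is $13$ or $23$, then $m=\mp\sqrt3$. So, outside neighbourhoods of $\phi=0$ and $\pi$, the function $Q$ is even and uniformly smooth near $x=0$, and $Q(0)-Q(x)=O(x^2)$. The two neighbourhoods are equivalent.

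If $\varrho=0$, then $\sigma\sim c_1|\phi|^H$ and $m=O(\phi)$ near $\phi=0$. With $\phi=x^{1/H}v$,
\[
x\,[Q(0)-Q(x)]\to\frac2{c_1|v|^H(1+c_1^2|v|^{2H})}\qquad(x\to0).
\]
Since $|Q(0)-Q(x)|\le C\min(\sigma^{-1},x^2\sigma^{-3})$, the left side is dominated by $C\min(|v|^{-H},|v|^{-3H})$. This is integrable, and the exponent $1/H-1$ follows. If $\varrho>0$, then $B$ is smooth, $\sigma\asymp|\phi|$ and $m=O(\phi)$. Hence $Q\asymp|\phi|/(\phi^2+x^2)$, which gives the logarithm.
\end{proof}

For $p=5/3$ and $r^{1/3}\ll t\ll r^{1/7}$ we thus have
\[
R\sim r^{5/6}t^{1/2}|\bU|^{-1/2},\qquad w\sim r^{1/6}t^{-1/2}|\bU|^{1/2}.
\]
These are inertial-range conditions: $r\ll R\ll L$, and $t$ is much longer than the turnover time $r^{2/3}$. Yet $R$ still depends on $r$, and $w$ tends to zero instead of reaching a self-similar distribution. The diffusive stage of \cite{TD,EB} does not end when $R$ exceeds $r$, because the diffusivity is set by the transverse separation, which has not changed. Formula (\ref{Pchi}) also produces a peak at $\chi=0$. It comes from triangles with two vertices on nearly the same streamline.

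\section{Effects of persistence of the flow structure}

In a steady flow the flux between two particles, $\Delta_i(t)=\psi(\bX_i(t),t)-\psi(\bX_1(t),t)$, is conserved. It is of order $r$ and measures the distance between their streamlines. The next result describes how unsteadiness changes it. Let $t_*=r^{1/\nu}$.

\begin{theorem}\label{T2}
Let $\lambda>0$. There is $\gamma_0>1/\nu$ such that, in the limit of Theorem \ref{T1} with $1/\nu<\gamma<\gamma_0$,
\[
\frac{\Delta_i(t)-\Delta_i(0)}{r\,(t/t_*)^{p-1/2}}\ \to\
\lambda\,C_p\,|\bU|^{p-5/2}\Big(V(d_i^\perp)\int_0^1W(s)^2ds\Big)^{1/2}{\cal N}
\]
in law. Here $W$ is a standard fractional Brownian motion of index $p-1$, ${\cal N}$ is a standard normal variable, $\bU,W,{\cal N}$ are independent, and $C_p^2=\frac2\pi\int k^{-2p}(1-\cos k_1)\,d^2k$.
\end{theorem}

The relative drift across streamlines is therefore exactly of order $(t/t_*)^{p-1/2}$. It exceeds any given power $r^\varepsilon$ before the time $t_*$, and in this sense the exponent $1/\nu$ of Theorem \ref{T1} is sharp.

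The mechanism is simple. During a time $t$, unsteadiness turns the velocity relative to the cluster by an angle of order $\lambda t^{p-1}$. This converts part of the length $r^{p/2}t^{1/2}$ into width, and the converted part equals $r$ when $t\sim t_*$. It suggests that a larger $\lambda$ ends the flattening earlier, in line with the numerical trend in \cite{KPV}.

For times beyond $t_*$ the same estimates give an upper bound.

\begin{theorem}\label{T3}
Let $\varepsilon>0$. With probability tending to one as $t\to0$, uniformly in $\eta$ and in $r\le t^\nu$,
\[
|x_i|\le t^{\nu+1-p-\varepsilon},\qquad |y_i|\le t^{\nu-\varepsilon}.
\]
\end{theorem}

For $p=5/3$ the exponents are $19/3$ and $7$. The typical separation $t^3$ of \cite{TD} is thus far too large in the plane. Theorem \ref{T1} shows that the size $t^{19/3}$ is approached when $r$ is slightly larger than $t^7$.

\section{Conclusions}

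In two-dimensional Gaussian KS, the dependence on the initial size and the lack of self-similarity are not finite Reynolds number effects. Up to the time $t_*$ a cluster is a random shear of its initial configuration, with an explicit law. The window opens slowly. Ignoring prefactors, $r=1/17{,}000$ gives $r^{1/3}\approx0.04$ and $t_*\approx0.25$, so the simulations of \cite{KPV} could show only its beginning.

Our results are statements in law and in probability. They give no upper bound on $\langle R^2\rangle$, which may be dominated by rare clusters near stagnation points. They concern the many-mode model and make no claim about Navier--Stokes turbulence. For $t\gg t_*$ we expect $R\sim t^{19/3}$ and $w\sim t^{2/3}$, but we have proved only the upper bounds of Theorem \ref{T3} there.

\section*{Appendix}

The particles depend on the very modes that we wish to average along their paths. We therefore add the modes one octave at a time, and average each octave along a trajectory of the coarser field, which is independent of it. Note that $1/4<h<1/2$ and $H=h+1/2$.

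\subsection*{A.1 Wavenumber shells}

Let $k_m=2^m$. Take a smooth partition of unity $\sum_{m\ge0}F(k/k_m)=1$ on $k\ge1$, with $F\ge0$ supported in $[1/2,2]$. Splitting $E(k)$ accordingly writes $\psi=\sum\psi_m$ as a finite sum of independent isotropic fields. We call $\psi_{\le n}$ the field of \emph{level} $n$, and write $\cF_n$ for the $\sigma$-field generated by its shells.

For a derivative $\partial$ of order $i$ in space and $j$ in time, with $i+j\le8$, put $|\partial|_m=k_m^{-1-h+i+j(1-h)}$. For any $C_0$ and all large $m$,
\begin{equation}\label{dec}
|\langle\partial\psi_m(\bx,t)\,\partial'\psi_m(0,0)\rangle|\le\frac{C\,|\partial|_m|\partial'|_m}{(1+k_m|\bx|)^{3}}\qquad\hbox{if }|t|\le C_0|\bx| .
\end{equation}
Indeed $\omega'(k)\to0$, so the phases $\bk\cdot\bx\pm\omega t$ in (\ref{cov}) have gradient at least $|\bx|/2$ on the shell. One rescales $\bk$ by $k_m$ and integrates by parts three times. Constants never depend on $\eta$.

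Let $\ell_0$ be a small dyadic number. Apply the Gaussian supremum bound on cells of size $1/k_m$. With probability tending to one as $\ell_0\to0$,
\begin{equation}\label{sup}
|\partial\psi_m|\le(m+|\log\ell_0|)\,|\partial|_m\quad\hbox{on the unit space-time ball, for all }m .
\end{equation}

We shall work at scales $\ell\le\ell_0$. The symbols $\lesssim$ and $O(\cdot)$ hide constants \emph{and fixed powers of $|\log\ell|$}, while $\asymp$ and $C$ hide only constants. Summing (\ref{sup}) over shells gives the following facts, for distances $d$ and lengths $1/k_n$ that are powers of $\ell$.
\begin{itemize}
\item At every level, $\bu$ and $\partial_t\psi$ vary by $O(d^h)$ and $O(d^{2h})$ over a space-time distance $d$.
\item The shells above $n$ contribute $O(k_n^{-1-h})$, $O(k_n^{-h})$ and $O(k_n^{-2h})$ to $\psi$, $\bu$ and $\partial_t\psi$.
\end{itemize}

Choose $n_0$ with $k_{n_0}\asymp\ell_0^{-1/2}$, and let $\bU_0=\bu_{\le n_0}(0,0)$ and $U_0=|\bU_0|$. We restrict to the event $c_0\le U_0\le1/c_0$, and let $c_0\to0$ at the end. Use coordinates $\bx=(s,y)$ with the $s$ axis along $\bU_0$. By isotropy this does not affect the law of the higher shells. Within distance $\ell_0^{1/2}$ of the space-time origin,
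\begin{equation}\label{unif}
\bu_{\le n}=\bU_0+O(\ell_0^{h/2})\qquad(n\ge n_0).
\end{equation}

\subsection*{A.2 The stream function as a coordinate}

Fix $\beta\in[0,2h]$, $\delta_0=\min(4h-1,\,1-2h,\,1/8)$ and $0<\delta\le\delta_0/3$. The scale $\ell$ runs through dyadic numbers $\ell_0,\ell_1,\dots$ with $\ell_{j+1}\asymp\ell_j^{1+\delta}$. Put
\[
\mu=\ell^\beta,\qquad a_m=\mu\ell^{1/2}k_m^{-H},\qquad\theta_m=k_ma_m .
\]
Thus $a_m$ decreases and $\theta_m$ increases geometrically in $m$. Define a base level $b$ and a top level $N$ by
\[
\mu\ell k_b^{1-h}\asymp\ell^{\delta_0},\qquad\theta_N\asymp\ell^\delta .
\]
Up to constant factors,
\begin{equation}\label{par}
\mu k_b^h\ge1,\qquad\mu^2k_b^{1-h}\ge1,\qquad\mu\ell k_b\ge\ell^{-\delta_0},\qquad k_m\ge k_b^{9/8}\ \hbox{ if }\theta_m\ge\ell^{3\delta}.
\end{equation}
The first two inequalities are worst at $\beta=2h$, where they reduce to $\delta_0\le4h-1$ and $\delta_0\le1-2h$. The third follows from $\delta_0\le h/2$. The last follows from $1/(1-H)\ge3/(1-h)$ and $3\delta\le1/8$.

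By (\ref{unif}), $s$ can serve as the independent variable. We describe a trajectory of level $n$ by its arrival time $T(s)$ and by the value $\Phi(s)$ of $\psi_{\le n}$ on it, and likewise for the full field.

A \emph{reference point} $P=(s_0,y_0,T_0)$ lies within $C\ell_0$ of the origin, on a dyadic grid whose mesh is a fixed power of $\ell$ much smaller than $a_N$. Given $P$, put $I=[s_0,s_0+\ell]$, $\Phi_0=\psi_{\le b}(P)$, $c=\partial_t\psi_{\le b}(P)$ and
\[
z=(Y,Z)=\big(\Phi-\Phi_0-c(T-T_0),\ \mu(T-T_0)\big).
\]
For $n\ge b$, let $\Psi_n(s,y,Z)$ be $Y$ as a function of position and rescaled time, and let $y=K_n(s,z)$ be its inverse in $y$.

All curves below stay in the convex domain $s\in I$, $|Y|\le2\ell$, $|Z|\le C\mu\ell$. It corresponds to points within $C\ell$ of $P$, where
\begin{equation}\label{gauge}
\partial_t\psi_{\le n}-c=O(\ell^{2h}) .
\end{equation}
Since $\ell^{2h}\le\mu$, the distances $|z-\tilde z|$ defined by two reference points within $C\ell$ of each other are equivalent in the sense of $\lesssim$.

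Along a trajectory $d\Phi/dt=\partial_t\psi_{\le n}$. With $\nabla^\perp=(-\partial_Z,\partial_Y)$, the equation of level $n$ is therefore
\begin{equation}\label{ham}
\frac{dz}{ds}=\frac{(\partial_t\psi_{\le n}-c,\ \mu)}{\partial_y\psi_{\le n}}=\mu\nabla^\perp K_n=\sum_{m=b}^nv_m(s,z),
\end{equation}
where $v_b=\mu\nabla^\perp K_b$ and $v_m=\mu\nabla^\perp(K_m-K_{m-1})$ for $m>b$. Let $z^n$ be the solution with $z^n(s_0)=0$. It is $\cF_n$-measurable.

\begin{lemma}\label{L1}
For $b\le n\le N$ we have $|\nabla K_n|\lesssim1$, and $|\nabla^jK_n|\lesssim k_n^{j-1-h}$ for $2\le j\le7$. For $b<m\le N$, write $K=K_{m-1}$ and $q(s,z)=\psi_m(s,K(s,z),T_0+Z/\mu)$. Then
\begin{equation}\label{exp}
K_m-K=-qK_Y+\tfrac12\partial_Y\big[(q^2-\langle\psi_m^2\rangle)K_Y\big]+{\cal R},\qquad|\nabla^j{\cal R}|\lesssim k_m^{j-1-3h}\quad(j\le4).
\end{equation}
\end{lemma}

\begin{proof}
First derivatives of $\Psi_n$ in $(y,Z)$ are $O(1)$ by (\ref{unif}) and (\ref{gauge}). Consider a derivative of total order $j\ge2$, of which $i$ are in $Z$. Shell $m$ contributes $O(\mu^{-i}k_m^{j-1-h-ih})$, which is monotone in $m$. By (\ref{par}), its values at $m=0$ and $m=n$ are both $O(k_n^{j-1-h})$, and there are only logarithmically many shells. Implicit differentiation gives the bounds on $K_n$, since $\partial_y\Psi_n\ge c_0/2$.

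Let $K^\kappa$ be the inverse associated with $\psi_{\le m-1}+\kappa\psi_m$, for $0\le\kappa\le1$. Measure $y$, $Y$ and $Z$ in units of $1/k_m$, and $\kappa$ in units of $k_m^h$. In these units all derivatives of the defining equation are $O(1)$. Hence $|\nabla^j\partial_\kappa^3K^\kappa|\lesssim k_m^{j-1-3h}$.

We have $K^\kappa(s,Y,Z)=K(s,Y',Z)$, where $Y'+\kappa q(s,Y',Z)=Y$. So the first two $\kappa$-derivatives at $0$ are $-qK_Y$ and $\partial_Y(q^2K_Y)$. Apply Taylor's formula. The term $\frac12\langle\psi_m^2\rangle K_{YY}$ obeys the bound stated for ${\cal R}$ and is included in it.
\end{proof}

In particular $v_b$ has Lipschitz constant $O(\ell^{\delta_0-1})$.

\subsection*{A.3 Averaging along coarse trajectories}

Let $\Gamma(s)$ be a space-time curve parametrized by $s$, whose time component has bounded slope. Let $\Gamma$ and a weight $\zeta_0(s)$ be $\cF_{m-1}$-measurable, and let $J\subset I$ be an interval. By (\ref{dec}), the conditional standard deviation of $\int_J\zeta_0\,\partial\psi_m(\Gamma)\,ds$ is at most
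\begin{equation}\label{sd}
C\sup|\zeta_0|\;|\partial|_m\,(|J|/k_m)^{1/2}.
\end{equation}
By Wick's formula the same holds for a centred product $\partial\psi_m\,\partial'\psi_m$, with $|\partial|_m|\partial'|_m$ in place of $|\partial|_m$.

A Gaussian polynomial of degree at most two exceeds $\log^2\ell$ times its root mean square with probability at most $Ce^{-c'\log^2\ell}$ \cite[Thm.~6.7]{Ja}. This permits a union bound over polynomially many choices at each scale, and over all scales $\ell_j$. Whenever we condition on $\cF_{m-1}$, we use (\ref{sup}) only for the shells below $m$ to define and bound the curve and the weight. From now on we discard all exceptional events. Their total probability tends to zero with $\ell_0$.

Let $\alpha=1/2+1/|\log\ell|$. For functions on $I$ put
\[
[\xi]=\sup_{s<s'}\frac{|\xi(s')-\xi(s)|}{((s'-s)/\ell)^\alpha},\qquad\|\xi\|=|\xi(s_0)|+[\xi].
\]

\begin{lemma}\label{L2}
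For all reference points, all $b\le m'<m\le N$, and $j=0,1,2$,
\begin{equation}\label{avg}
\sup_{|\zeta|\le\mu\ell}\Big[\int_{s_0}^{\,\cdot}\nabla^jv_m(s,z^{m'}+\zeta)\,ds\Big]\lesssim k_m^ja_m .
\end{equation}
If the linear part $-\mu\nabla^\perp(qK_Y)$ is subtracted from $v_m$, the bound gains a factor $\ell^h$. Moreover, for any smooth curves $\xi,\tilde\xi$ in the ball of radius $\mu\ell$ with $[\xi],[\tilde\xi]\le2/k_m$,
\begin{equation}\label{sew}
\Big[\int v_m(s,z^{m'}+\xi)\Big]\lesssim a_m,\qquad
\Big[\int v_m(s,z^{m'}+\xi)-v_m(s,z^{m'}+\tilde\xi)\Big]\lesssim\theta_m\|\xi-\tilde\xi\| .
\end{equation}
This also holds on initial subintervals of $I$.
\end{lemma}

\begin{proof}
Write $k=k_m$ and condition on $\cF_{m-1}$. The first two terms of (\ref{exp}) contribute to $\nabla^jv_m$ a centred linear and a centred quadratic expression in derivatives of $\psi_m$. Their coefficients are $\cF_{m-1}$-measurable, and their sizes are $O(\mu k^{j-h})$ and $O(\mu k^{j-2h})$. They are evaluated on an $\cF_{m-1}$-measurable curve with $dT/ds\le2/c_0$.

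By (\ref{sd}), their integrals over $J$ are $O(k^ja_m(|J|/\ell)^{1/2})$ and $k^{-h}\lesssim\ell^h$ times this. We apply this on a polynomially fine grid of $J$ and $\zeta$, and use (\ref{sup}) between grid points. For $|J|\ge1/k$ the exponent $1/2$ can be replaced by $\alpha$, because $k^{\alpha-1/2}\le C$. For $|J|\le1/k$ the pointwise sizes already give the bound with exponent $\alpha$. The remainder contributes $O(\mu k^{j-3h}|J|)$, which is $O(\ell^{1/2}k^ja_m|J|/\ell)$ since $h>1/4$. This proves (\ref{avg}) and its improvement.

For (\ref{sew}) we use the sewing argument of \cite{CG}. Let $\Xi(J)$ be the second integral over $J$, with $\xi$ and $\tilde\xi$ frozen at the left endpoint of $J$. By (\ref{avg}), $|\Xi(J)|\lesssim\theta_m\|\xi-\tilde\xi\|(|J|/\ell)^\alpha$. Splitting $J$ into halves changes $\Xi$ by
\[
O\Big(\big(ka_m[\xi-\tilde\xi]+k^2a_m([\xi]+[\tilde\xi])\sup|\xi-\tilde\xi|\big)(|J|/\ell)^{2\alpha}\Big).
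\]
Repeated halving converges to the true integral. The changes sum with a factor $(1-2^{1-2\alpha})^{-1}\lesssim1$, which gives the second bound. The first is obtained in the same way from $j=0,1$.
\end{proof}

\subsection*{A.4 Stability and removal of the small scales}

Put $\vartheta_n=\theta_n+\ell^{\delta_0}$. For $n\le N$ this is at most $C\ell^\delta$.

\begin{lemma}\label{L3}
Let $b\le m\le n\le N$. If $z,\tilde z$ are solutions of level $n$ starting within $\ell^{-\delta/2}/k_n$ of $0$, then
\[
[z-z^m]\lesssim a_m+\vartheta_n|z(s_0)|,\qquad[z-\tilde z]\lesssim\vartheta_n|z(s_0)-\tilde z(s_0)| .
\]
\end{lemma}

\begin{proof}
For $n=b$ this follows from the Lipschitz bound on $v_b$. Let $n>b$, and suppose that $[z^m-z^{m-1}]\lesssim a_m$ for $b<m<n$. Since $a_m=\theta_m/k_m$, this gives $[z^{n-1}-z^{m-1}]\le1/k_m$.

Let $\xi=z-z^{n-1}$, and consider an initial subinterval on which $[\xi]\le1/k_n$. There $[z-z^{m-1}]\le2/k_m$ for $b<m\le n$, and $|z-z^{m-1}|\le\mu\ell$ by (\ref{par}). Now
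\[
\xi'=\sum_{m=b}^{n-1}\big(v_m(s,z)-v_m(s,z^{n-1})\big)+v_n(s,z).
\]
Apply (\ref{sew}) with $m'=m-1$ to each shell above $b$. This gives $[\xi]\lesssim\vartheta_n\|\xi\|+a_n$. Since $\vartheta_n\lesssim\ell^\delta$, we obtain
\[
[\xi]\lesssim\vartheta_n|z(s_0)|+a_n\lesssim\ell^{\delta/2}/k_n .
\]
By continuity the subinterval is all of $I$. Taking $z=z^n$ closes the induction. The constants come only from (\ref{sew}) and the bound on $v_b$, so they do not accumulate with $n$.

Summing over levels gives the first claim. Applying (\ref{sew}) to $z$ and $\tilde z$ gives $[z-\tilde z]\lesssim\vartheta_n\|z-\tilde z\|$, hence the second.
\end{proof}

\begin{lemma}\label{L4}
Consider a trajectory of the full field that crosses $s=0$ within $C\ell_0$ of the origin. Let $s_0\in\ell\mathbb Z\cap[0,\ell_0)$ and $b\le n\le N$. The solution of level $n$ with the same $(\Phi,T)$ at $s_0$ stays on $I$ within $O(a_n+\ell^{-\delta}a_N)$ of it, in the variable $z$.
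\end{lemma}

\begin{proof}
Choose the reference point that best matches the initial data. Lemma \ref{L3} then shows that solutions of levels $n$ and $N$ with the same data stay within $O(a_n)$. So it suffices to prove, for $n=N$, the bound $\ell^{-\delta}a_N$ with constant one. This is trivial when $\ell$ is so small that no shell lies above $N$.

Suppose it holds at the next scale $\ell'\asymp\ell^{1+\delta}$, whose quantities we denote by primes. We have $k_{N'}\asymp k_N^{1+\delta}$, and $b'\le N\le N'$ by (\ref{par}). Also $k_N^{-H}\le C\ell^{11/8}$, so $\ell'^{-\delta}a'_{N'}\le a'_N$.

Divide $I$ into $\ell/\ell'$ subintervals, and restart a solution of level $N$ from the full trajectory at the beginning of each. On its own subinterval it deviates from the full trajectory by $O(a'_N)$ in the primed distance. By (\ref{gauge}), this is
\[
O(a'_N\,\mu/\mu')=O\big(a_N(\ell'/\ell)^{1/2}\big)
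\]
in the unprimed distance, which is much less than $1/k_N$. By Lemma \ref{L3}, with a reference point at the restart, consecutive restarted solutions remain at a distance of this order on the rest of $I$. The total error is $O(a_N(\ell/\ell')^{1/2})=O(\ell^{-\delta/2}a_N)$. This is below $\ell^{-\delta}a_N$ when $\ell_0$ is small.
\end{proof}

\subsection*{A.5 Proof of Theorems \ref{T1} and \ref{T2}}

\paragraph{Parameters.}
Take $\ell=\ell_0$ with $4t/c_0\le\ell<8t/c_0$. Then $r\le C\ell^2$. Set
\[
\beta=2\delta-\frac12+\frac{2-p}{2\gamma}.
\]
Because $1/\nu<\gamma\le2-p$, we have $0<\beta\le2h$ for small $\delta$. For Theorem \ref{T2} we choose $\delta$ so that $\beta=2h$. This is compatible with $\delta\le\delta_0/3$ when $\gamma$ is close to $1/\nu$. In both cases
\[
A:=\mu\ell^{1/2}r^H\asymp\ell^{2\delta}r,\qquad a_m=A(rk_m)^{-H},\qquad\theta_m\asymp\ell^{2\delta}(rk_m)^{1-H}.
\]
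Define levels $m_\pm$ by $rk_{m_\pm}\asymp\ell^{\mp\delta/4}$. Then $b<m_-<m_+<N$. We call $m_-<m\le m_+$ the \emph{band}. An error is \emph{negligible} if it is $O(\ell^{\delta'}A)$ for some fixed $\delta'>0$.

Take the reference point with $s_0=T_0=0$ whose $\Phi_0$ is nearest to $\psi_{\le m_-}(0,0)$. It is $\cF_{m_-}$-measurable. We measure $d_i^\parallel,d_i^\perp$ relative to $\bU_0$, which changes them by $O(\ell^{h/2})$. Continue each trajectory for a time $O(r)$ to the section $s=0$. Since $k_{m_-}^{-1-h}\lesssim r\ell^{h/2}$, its coordinates there are
\[
\zeta_i=\big(rU_0d_i^\perp+O(r\ell^{h/2}),\ -\mu rd_i^\parallel/U_0+O(\mu r\ell^{h/2})\big).
\]

\paragraph{Reduction to a Gaussian integral.}
By Lemma \ref{L4}, we may replace the trajectories $z_i$ by solutions of level $m_+$. Indeed $a_{m_+}\lesssim\ell^{\delta/8}A$ and $a_N\lesssim\ell^{3\delta}A$. Lemma \ref{L3} applies to these solutions.

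By (\ref{sew}) and the bound on $v_b$, the levels up to $m_-$ contribute $O(\vartheta_{m_-}r)$ to $z_i-z_1$. This is negligible because $\delta_0\ge3\delta$.

Lemma \ref{L3} gives $[z_i-z^{m_-}]\lesssim\ell^{-\delta/4}A$, which is much less than $1/k_{m_+}$. By (\ref{sew}) with $m'=m_-$, we may evaluate the band terms on $z^{m_-}+\zeta_i$, with error $O(\ell^{3\delta/2}A)$. By Lemma \ref{L2}, we may then replace each $v_m$ by its linear part,
\begin{equation}\label{lin}
-\mu\nabla^\perp(qK_Y)=-K_Y\,\partial_y\psi_m\;\mu\nabla^\perp K+K_Y\,\partial_t\psi_m\,(1,0)-\mu q\,\nabla^\perp K_Y .
\end{equation}

Let $\Gamma(s)=(s,y(s),T(s))$ be the physical curve of $z^{m_-}$, and put $g(s)=\partial_t\psi_{\le m_-}(\Gamma(s))-c$. We simplify (\ref{lin}) in three steps. Each uses (\ref{sd}) with $\cF_{m-1}$-measurable curves and weights.
\begin{enumerate}
\item The last two terms integrate to $O(a_m/(\mu k_m^h))$, which is $O(\ell^{h/8}a_m)$ by (\ref{par}).
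\item In the first term, $K_Y=1/U_0+O(\ell^{h/2})$, and $\mu\nabla^\perp K=(g,\mu)/U_0+O(\ell^{h/8}\mu)$ by (\ref{ham}). Using the leading values costs $O(\ell^{h/8}a_m)$.
\item The point at which $\partial_y\psi_m$ is evaluated differs from $\Gamma(s)+(0,rd_i^\perp,0)$ by $O(r\ell^{h/2})$ in $y$ and by $O(r)$ in time. Interpolate linearly and apply (\ref{sd}) to the gradient. Moving the point costs $O(rk_m(\ell^{h/2}+k_m^{-h})a_m)$.
\end{enumerate}
In the band $a_m\lesssim\ell^{-\delta/4}A$, and $\delta\le1/24$, so all these errors are negligible. Define
\[
D_i(s)=\sum_{\rm band}\big[\partial_y\psi_m(s,y(s)+rd_i^\perp,T(s))-\partial_y\psi_m(s,y(s),T(s))\big].
\]
We have shown that, uniformly on $I$,
\begin{equation}\label{main}
(z_i-z_1)(s)=\zeta_i-\zeta_1-U_0^{-2}\int_0^s(g,\mu)\,D_i\,ds'+O(\ell^{\delta'}A).
\end{equation}
The integral is $O(\ell^{-\delta/4}A)$ by (\ref{sd}).

\paragraph{Return to equal times.}
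Let $S=U_0t$. At time $t$ the particles are at $s_i=S+O(\ell^{1+h/2})$. By (\ref{sd}), replacing the upper limit $s_1$ by $S$ in (\ref{main}) is negligible. Since $dT/ds=1/U_0+O(\ell^{h/2})$ and $r\le CA/\mu$, the $Z$ component gives
\begin{equation}\label{long}
s_i-s_1=rd_i^\parallel+U_0^{-1}\int_0^SD_i\,ds+O(\ell^{\delta'}A/\mu).
\end{equation}

Next, $\Delta_i(t)=Y_i(s_i)-Y_1(s_1)$. Between $s_1$ and $s_i$, equation (\ref{ham}) gives $dY_i/ds=g(S)/U_0+O(\ell^{h/8}\mu)$. Also the $Y$ component of $\zeta_i-\zeta_1$ is $\Delta_i(0)+O(\ell^{2h}r)$, by (\ref{gauge}). Hence
\begin{equation}\label{trans}
\Delta_i(t)-\Delta_i(0)=U_0^{-2}\int_0^S(g(S)-g(s))D_i\,ds+O(\ell^{\delta'}A+\ell^{2h}r).
\end{equation}

The right side of (\ref{trans}) is $O(\ell^{7\delta/4}r)$, so $\Delta_i(t)/r-|\bU|d_i^\perp\to0$. With (\ref{unif}) and (\ref{long}), this gives $|\bX_i-\bX_1|\lesssim r^H\ell^{1/2-\delta/4}$. Taylor's formula for $\psi$ gives
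\begin{equation}\label{tay}
\Delta_i(t)=|\bu(\bX_1(t),t)|\,y_i+O(|\bX_i-\bX_1|^{1+h}).
\end{equation}
We have $H+1/(2\nu)=1-2h/\nu\ge7/8$ and $1+h>5/4$, so the error in (\ref{tay}) is $o(r)$. This proves the claim about $y_i$. Finally, the moving frame differs from the fixed one by an angle $O(\ell^{h/2})$. Therefore $x_i$ also obeys (\ref{long}).

\paragraph{The variance.}
Given $\cF_{m_-}$, the integrals in (\ref{long}) and (\ref{trans}) are exactly Gaussian. Let $\zeta_0$ be an $\cF_{m_-}$-measurable weight with $|\zeta_0|\lesssim1$ and $|\zeta_0(s)-\zeta_0(s')|\lesssim(|s-s'|/\ell)^{2h}$. We compute the conditional variance of $\int_0^S\zeta_0(D_i-D_j)\,ds$.

In the covariance of shell $m$ at $s$ and $s'$, replace $y(s)-y(s')$ and $T(s)-T(s')$ by zero. By (\ref{dec}) and the mean value theorem, the change is
\[
O\big(k_m^{-2h}\ell^{h/2}(1+k_m|s-s'|)^{-2}\big),
\]
whose double integral is $O(\ell^{1+h/2}k_m^{-p})$. The covariance is now a function $C(s-s')$. Replacing $\zeta_0(s')$ by $\zeta_0(s)$ and extending the $s'$ integral to the line costs $O(\ell k_m^{-p}(k_m\ell)^{-2h})$. Integration over the line selects $k_1=0$ in (\ref{cov}), so
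\[
\int_{\mathbb R}C(s)\,ds=8\int_0^\infty\frac{E_{\rm band}(k)}k\big(1-\cos kr(d_i^\perp-d_j^\perp)\big)\,dk .
\]
After rescaling $k$ by $r$, the integral over the wavenumbers outside the band is bounded by a positive power of $\ell$, because $0<p<2$. Thus the variance is
\begin{equation}\label{var}
r^p\,V(d_i^\perp-d_j^\perp)\int_0^S\zeta_0^2\,ds+O(\ell^{1+\delta'}r^p),
\end{equation}
where $V$ is taken with $\eta/r$ in place of $\varrho$.

Take $\zeta_0=1$. The variances of all differences determine the joint Gaussian law, $\bU-\bU_0\to0$, and $A/\mu\asymp r^Ht^{1/2}$. So (\ref{long}) and (\ref{var}) prove Theorem \ref{T1}.

\paragraph{The drift.}
Now $\mu=\ell^{2h}$ and $A\asymp r(t/t_*)^{p-1/2}$, so the error in (\ref{trans}) is $o(A)$. Use (\ref{var}) with $\zeta_0=(g(S)-g)/\mu$. It remains to find the law of the increments of $g$.

Up to $o(\ell^{2h})$, they equal the increments of $s\mapsto\partial_t\psi_{>n_0}(s,0,0)$. Indeed, by (\ref{sup}):
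\begin{itemize}
\item the shells up to $n_0$ contribute $O(\ell^{1/2+h})$, and those above $m_-$ contribute $O(k_{m_-}^{-2h})$;
\item setting $y=0$ costs $O(\ell^{2h(1+h/2)})$;
\item setting $T=0$ costs $O\big(\sum_m\min(k_m^{-2h},\ell k_m^{1-3h})\big)=O(\ell+\ell^{2h/(1-h)})$.
\end{itemize}
This Gaussian process is independent of $\bU_0$. By (\ref{cov}), and since $\eta\ll\ell$, its structure function is $\lambda^2C_p^2|s|^{4h}+o(\ell^{4h})$ uniformly for $|s|\le\ell$. Hence
\[
S^{-1-4h}\int_0^S(g(S)-g(s))^2ds\ \to\ \lambda^2C_p^2\int_0^1W^2ds
\]
in law, with $W$ independent of $\bU$. Inserting this and $S=U_0t$ into (\ref{trans}) and (\ref{var}) proves Theorem \ref{T2}. \qed

\subsection*{A.6 Proof of Theorem \ref{T3}}

Take $\ell=\ell_0$ as in A.5, $\beta=2h$, and $\delta$ small. Then $1/k_N\asymp\ell^{\nu-\delta/(1-H)}\gg r$. Choose the reference point on $s=0$ that best matches the data of the first particle. Lemmas \ref{L3} and \ref{L4} give $|z_i-z_1|\lesssim1/k_N$ on $I$.

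By (\ref{ham}) and (\ref{gauge}), at equal times $|s_i-s_1|\lesssim1/(\mu k_N)$ and $|\Delta_i(t)|\lesssim1/k_N$. With (\ref{unif}) this gives $|\bX_i-\bX_1|\lesssim\ell^{\nu-2h-\delta/(1-H)}$, which is the bound on $x_i$. The bound on $y_i$ follows from (\ref{tay}), because $(\nu-2h)(1+h)>\nu$. \qed

\end{document}
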